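\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Near-Optimal Plurality Points in Spatial Voting Games of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a multiset of $n$ voters in $\R^d$. A proposal $p$ is a $\beta$-plurality point if there is no rival $q$ such that more than half of the voters $v$ have $\|q-v\|<\beta\|p-v\|$. The largest $\beta$ for which such a point exists, denoted $\beta(V)$, measures how close $V$ is to having a Condorcet winner. Aronov, de Berg, Gudmundsson, and Horton [TALG 2021] compute a $(1-\eps)\beta(V)$-plurality point in roughly $n^2/\eps^{3d-2}$ time, and ask for a subquadratic algorithm. Filtser and Filtser proved that $\beta(V)\ge0.557$ in every dimension.

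We determine the complexity of this problem when the dimension is unbounded. A $(1-\eps)\beta(V)$-plurality point can be found deterministically in time $d\cdot n^{O(1/\eps)}$. Under the Exponential Time Hypothesis this exponent is optimal, both for finding such a point and for distinguishing $\beta(V)=1$ from $\beta(V)\le1-\eps$. For fixed $d$ we obtain running time $O(n\,\eps^{-d}\log^2\frac1\eps)$, which answers the question of Aronov et al.
\end{abstract}

\section{Introduction}
In a spatial voting game, a decision is a point of $\R^d$ with one coordinate per issue. Each voter has an ideal decision, and ranks the others by their Euclidean distance from it. A decision is stable, or a \emph{Condorcet winner}, if no majority wishes to replace it by some other decision. With two or more issues, stability requires symmetries that an electorate will rarely have~\cite{Plo67}.

Aronov, de Berg, Gudmundsson, and Horton~\cite{ABGH21} proposed to ignore small improvements. Given $\beta\in(0,1]$, a voter $v$ abandons $p$ for $q$ only if $\|q-v\|<\beta\|p-v\|$. A point that no majority abandons for a common rival is a \emph{$\beta$-plurality point}. For a multiset $V$ of $n$ voters, write
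\[
\beta(p,V)=\sup\{\beta\mid p\text{ is a $\beta$-plurality point for }V\},\qquad
\beta(V)=\sup_{p\in\R^d}\beta(p,V),
\]
where $\sup\emptyset=0$. A point attaining $\beta(V)$ is the most stable decision available to this electorate.

Aronov et al.\ showed that $\beta(V)\ge1/\sqrt d$, and that the tight bound in the plane is $\sqrt3/2$. Filtser and Filtser~\cite{FF21} removed the dependence on the dimension by proving $\beta(V)\ge0.557$. Thus reasonably stable decisions exist however many issues there are.

The algorithmic side has remained tied to low dimension. The construction in~\cite{FF21} starts from a smallest ball containing half of the voters, and aims only at the worst-case bound. The approximation scheme of~\cite{ABGH21} competes with $\beta(V)$ itself, but its running time is exponential in $d$, and at least quadratic in $n$ even in the plane. Its authors asked whether subquadratic time is possible.

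\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Dimension}&\textbf{Running time}&\textbf{Ref}\\ \hline\hline
Fixed&$O\big(n^2\eps^{-(3d-2)}\log\frac{n}{\eps^{d-1}}\log^2\frac1\eps\big)$&\cite{ABGH21}\\ \hline
Fixed&$O\big(n\,\eps^{-d}\log^2\frac1\eps\big)$&Theorem~\ref{thm:fixed}\\ \hline
Arbitrary&$d\cdot n^{O(1/\eps)}$&Theorem~\ref{thm:ptas}\\ \hline
Arbitrary&$f(1/\eps)\cdot(nd)^{o(1/\eps)}$ is impossible under ETH&Theorem~\ref{thm:hard}\\ \hline
\end{tabular}
\caption{Time needed to find a $(1-\eps)\beta(V)$-plurality point.}\label{tbl}
\end{table}

\paragraph{Our contribution.}
We give an approximation scheme for the most stable decision whose running time is polynomial in both $n$ and $d$ (Theorem~\ref{thm:ptas}). The exponent of $n$ is $O(1/\eps)$, and we prove that this is best possible under the Exponential Time Hypothesis (ETH), even if the algorithm only outputs a point and says nothing about its value (Theorem~\ref{thm:hard}). In fixed dimension our method takes linear time, and also improves the dependence on $\eps$ (Theorem~\ref{thm:fixed}). See Table~\ref{tbl}.

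Two facts drive the algorithms. First, $1/\beta(p,V)$ is a convex function of $p$, so a strong rival of $p$ tells us in which direction to move. Second, after a stereographic projection, the search for a rival becomes the search for a halfspace containing a majority with margin $\sqrt{1-\beta^2}$. This takes place inside the unit ball, even when the distances of the voters from $p$ differ by many orders of magnitude. For the lower bound we construct an electorate in which every near-optimal decision either certifies that a graph has an independent set of size $k$, or identifies fewer than $k^2$ vertices that together meet all such sets.

\paragraph{Related work.}
For general metric spaces, the worst-case value of $\beta$ was placed in $[\sqrt2-1,\frac12]$ by~\cite{FF21}, and shown to equal $\frac12$ by Cookson, Deltl, and Oh~\cite{CDO26}. Kellerhals and Peters~\cite{KP25} identified $\beta$-plurality with the one-center case of proportionally fair clustering. Exact plurality points in fixed dimension are studied in~\cite{BGM18}. When the dimension is part of the input, recognizing a majority-rule equilibrium is intractable~\cite{BNT91}, as is the closely related densest hemisphere problem~\cite{JP78}.

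Several of our tools come from high-dimensional geometry. Enumerating small subsets in order to cope with outliers is due to Ben-David, Eiron, and Simon~\cite{BES02} and to B\u{a}doiu, Har-Peled, and Indyk~\cite{BHI02}. Our outer iteration resembles the one of B\u{a}doiu and Clarkson~\cite{BC03}, and we use the known coresets for polytope distance~\cite{Cla10,GJ09}. Inflating enclosing balls until they share a point also appears in work on approximate agreement~\cite{MS26}. The nearest precedents for our lower bound concern learning halfspaces with a margin~\cite{DKM19,Man20}. Those problems resemble testing one given proposal, whereas our reductions must control all proposals at once.

\section{Majority Balls}\label{sec:balls}
Throughout, $n\ge2$, $\eps\in(0,\frac12]$, and $m=\lfloor n/2\rfloor+1$ is the size of a strict majority. Voters are counted with multiplicity. We use the tie-breaking convention of~\cite{FF21}, who show that it gives the same values $\beta(p,V)$ as the one in~\cite{ABGH21}.

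\begin{definition}
A point $q$ \emph{$\beta$-wins} a voter $v$ from $p$ if $\|q-v\|<\beta\|p-v\|$. The point $p$ is a \emph{$\beta$-plurality point} if every $q$ $\beta$-wins fewer than $m$ voters from it. The \emph{deficit} of $p$ is $\Delta(p)=1-\beta(p,V)^2$.
\end{definition}

From~\cite{FF21} we need the bound $\beta(V)>\frac12$, valid for every finite $V\subset\R^d$, and the following classical fact (see also~\cite{AE84}), which is verified in Appendix~\ref{app:ball}.

\begin{claim}\label{clm:ball}
For $\beta\in(0,1)$ and $q\ne p$, the set $\{x\mid\|q-x\|<\beta\|p-x\|\}$ is the open ball with center $o=p+\frac{q-p}{1-\beta^2}$ and radius $\beta\|o-p\|$.
\end{claim}

Let $R(o)$ be the radius of the smallest closed ball around $o$ that contains $m$ voters.

\begin{corollary}\label{cor:ball}
We have $\beta(p,V)=\inf_{o\ne p}R(o)/\|o-p\|$. Moreover, there is a point $p^*$ such that
\begin{equation}\label{eq:opt}
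\|o-p^*\|\le R(o)/\beta(V)\qquad\text{for all }o\in\R^d .
\end{equation}
\end{corollary}
\begin{proof}
For $\beta<1$, Claim~\ref{clm:ball} shows that the set of $\beta$-plurality points is
\[
K_\beta=\{p\mid\beta\|o-p\|\le R(o)\text{ for all }o\}.
\]
The infimum is at most $1$, as one sees by sending $o$ to infinity, so the formula follows. For $\beta<\beta(V)$ the sets $K_\beta$ are nonempty, compact and nested. Take $p^*$ in their intersection.
\end{proof}

Both of our algorithms are built around the following operation.

\begin{definition}
Let $\delta\in(0,\frac12]$. A \emph{$\delta$-test} at $p$ returns a number $b\in[0,1]$ with $b^2\le\beta(p,V)^2+\delta$. If $b<1$, it also returns a point $o\ne p$ with $R(o)\le b\|o-p\|$.
\end{definition}

Call a test \emph{successful} if $b\ge(1-\frac\eps2)\beta(V)$. We cannot recognize success, since $\beta(V)$ is unknown. However, if any test in a list is successful, then so is the one with the largest $b$.

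\begin{claim}\label{clm:progress}
Suppose that $R\ge r>0$ everywhere, and perform an $\frac\eps8$-test at $p$.
\begin{enumerate}
\item If it is successful, then $\beta(p,V)\ge(1-\eps)\beta(V)$ and $|b-\beta(V)|\le\eps\beta(V)$.
\item Otherwise, the unit vector $e=\frac{o-p}{\|o-p\|}$ satisfies $\ip{p^*-p}{e}>\frac{\eps r}{2}$.
\end{enumerate}
\end{claim}
\begin{proof}
Since $\beta(V)>\frac12$, we have $\frac\eps8\le\frac\eps2\beta(V)^2$. In the first case,
\[
\beta(p,V)^2\ge b^2-\tfrac\eps8\ge\big((1-\tfrac\eps2)^2-\tfrac\eps2\big)\beta(V)^2\ge(1-\eps)^2\beta(V)^2,
\]
and $b^2\le(1+\frac\eps2)\beta(V)^2$. In the second case $b<1$, and \eqref{eq:opt} gives
\[
\|o-p\|\ge\frac{R(o)}{b}>\Big(1+\frac\eps2\Big)\frac{R(o)}{\beta(V)}\ge\|o-p^*\|+\frac{\eps r}2 .
\]
It remains to note that $\ip{p^*-p}{e}=\|o-p\|-\ip{o-p^*}{e}\ge\|o-p\|-\|o-p^*\|$.
\end{proof}

\section{Arbitrary Dimension}\label{sec:high}
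Running times count arithmetic operations. Bit complexity is discussed in Remark~1.

\begin{theorem}\label{thm:ptas}
Given $n$ voters $V$ in $\R^d$ and $\eps\in(0,\frac12]$, a deterministic algorithm computes, in time $d\cdot n^{O(1/\eps)}$, a point $p$ with $\beta(p,V)\ge(1-\eps)\beta(V)$ and a number $b$ with $|b-\beta(V)|\le\eps\beta(V)$.
\end{theorem}

The main step is the next lemma. We first deduce the theorem from it.

\begin{lemma}\label{lem:test}
A $\delta$-test at a point $p$ with $R(p)>0$ can be performed in time $d\cdot n^{O(1/\delta)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
In $O(n^2d)$ time, find a voter $p_0$ minimizing $R(p_0)$. If $R(p_0)=0$, then a majority sits at $p_0$, and we return $p_0$ and $b=1$. Otherwise put $r=R(p_0)/2$. For every $o$, a voter $v$ within distance $R(o)$ of $o$ has $R(v)\le2R(o)$. Hence $R\ge r$ everywhere. By \eqref{eq:opt}, also $\|p_0-p^*\|\le4r$.

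Let $s=\eps r/2$. For $i=0,1,\dots,\lceil16/\eps^2\rceil$, perform an $\frac\eps8$-test at $p_i$. If it returns $b=1$, stop; this test is successful. Otherwise set $p_{i+1}=p_i+se$, with $e$ as in Claim~\ref{clm:progress}. After an unsuccessful test,
\[
\|p_{i+1}-p^*\|^2=\|p_i-p^*\|^2-2s\ip{p^*-p_i}{e}+s^2<\|p_i-p^*\|^2-s^2 .
\]
As $(4r)^2/s^2=16/\eps^2$, the tests cannot all be unsuccessful. We return the largest $b$ and the point at which it was obtained, and apply Claim~\ref{clm:progress}.
\end{proof}

We turn to Lemma~\ref{lem:test}. Translate so that $p=0$, and let $\rho=R(0)>0$. For $t>0$, define
\[
z_t(v)=\frac{2t\,v}{\|v\|^2+t^2}.
\]
This is the inverse stereographic projection of $v/t$ with its last coordinate omitted, so $\|z_t(v)\|\le1$. For a unit vector $u$ and $\gamma\in(0,1]$, completing the square shows that
\begin{equation}\label{eq:stereo}
\ip{z_t(v)}{u}\ge\gamma\quad\Longleftrightarrow\quad\|v-o\|^2\le(1-\gamma^2)\|o\|^2,\qquad\text{where }o=\frac t\gamma\,u .
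\end{equation}
Let $g(t,u)$ be the $m$-th largest of the numbers $\ip{z_t(v)}{u}$, $v\in V$. It can be computed in $O(nd)$ time. Let $T$ be the geometric progression with ratio $1+\frac\delta8$ that starts at $\delta\rho/2$ and ends at its first term exceeding $2\rho/\delta$. Then $|T|=O(\frac1\delta\log\frac1\delta)$.

The following two claims bound the number of scales and the number of directions that we have to try.

\begin{claim}\label{clm:scale}
If $\Delta(p)>\delta$, then $g(t,u)\ge\sqrt{\Delta(p)-\delta/2}$ for some $t\in T$ and some unit vector $u$.
\end{claim}

\begin{claim}\label{clm:sparse}
Let $Z$ be a nonempty finite subset of the unit ball, and let $u$ be a unit vector with $\ip zu\ge\gamma>0$ for all $z\in Z$. For every $\eta>0$ there is an affinely independent set $C\subseteq Z$ of size at most $16/\eta+2$ with the following property. The point $x$ of the affine hull of $C$ nearest to the origin is nonzero, and $\ip{z}{x/\|x\|}\ge\gamma-\eta/\gamma$ for all $z\in Z$.
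\end{claim}

Claim~\ref{clm:sparse} is a form of the coreset theorem of~\cite{Cla10,GJ09}. A proof appears in Appendix~\ref{app:sparse}.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
For each $t\in T$, enumerate the affinely independent subsets of $z_t(V)$ of size at most $64/\delta+2$. For each subset, compute the point $x$ of its affine hull nearest to the origin. If $x\ne0$, evaluate $g(t,u)$ at $u=x/\|x\|$. The total time is $d\cdot n^{O(1/\delta)}$.

If no positive value is found, return $b=1$. Otherwise let $\gamma=g(t,u)$ be the largest value, and return $b=\sqrt{1-\gamma^2}$ and $o=\frac t\gamma u$. By \eqref{eq:stereo}, $R(o)\le b\|o\|$.

We must check that $b^2\le1-\Delta(p)+\delta$. This is trivial if $\Delta(p)\le\delta$. Otherwise Claim~\ref{clm:scale} provides $t\in T$ and $m$ voters whose images under $z_t$ have inner product at least $\gamma_0=\sqrt{\Delta(p)-\delta/2}$ with a common unit vector. Apply Claim~\ref{clm:sparse} to these images with $\eta=\delta/4<\gamma_0^2$. One of the enumerated subsets then gives a value of at least $\gamma_0-\eta/\gamma_0>0$. Thus $\gamma^2\ge\gamma_0^2-2\eta=\Delta(p)-\delta$.
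\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:scale}]
By Corollary~\ref{cor:ball}, there are $o\ne0$ and $\gamma\in(0,1]$ with
\[
\gamma^2=1-\frac{R(o)^2}{\|o\|^2}>\max\Big\{\delta,\ \Delta(p)-\frac\delta4\Big\}.
\]
Put $\tau=\gamma\|o\|$ and $u=o/\|o\|$. By \eqref{eq:stereo}, there is a set $S$ of $m$ voters such that every $v\in S$ has
\[
\delta<\gamma\le\ip{z_\tau(v)}{u}\le2\min\Big\{\frac{\|v\|}{\tau},\frac{\tau}{\|v\|}\Big\}.
\]
At least $m$ voters have norm at most $\rho$, and at least $n-m+1$ have norm at least $\rho$. The majority $S$ meets both groups, which forces $\delta\rho/2\le\tau\le2\rho/\delta$. So some $t\in T$ lies in $[\tau,(1+\frac\delta8)\tau]$. For every $v$ we have $z_t(v)=\lambda_v z_\tau(v)$, where
\[
\lambda_v=\frac t\tau\cdot\frac{\|v\|^2+\tau^2}{\|v\|^2+t^2}\ge\frac\tau t\ge1-\frac\delta8 .
\]
Hence $g(t,u)\ge(1-\frac\delta8)\gamma$, and the square of this bound is at least $\gamma^2-\frac\delta4\ge\Delta(p)-\frac\delta2$.
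\end{proof}

\noindent\textbf{Remark 1.}
For rational input, the algorithm can be run on a Turing machine in time $n^{O(1/\eps)}$ times a fixed polynomial in the input length. It suffices to know $r$ and $\rho$ within a factor of two, if $T$ and the number of iterations are enlarged accordingly. Inside a test, let $\kappa$ be the $m$-th largest value of $\ip{z_t(v)}{x}$. Then $\gamma^2=\kappa^2/\|x\|^2$ and $o=tx/\kappa$ are rational, and values of $b$ can be compared through their squares. Finally, each iterate may be rounded to a fixed grid with error at most $s^2/(32r)$. This preserves a decrease of $\Omega(s^2)$ per unsuccessful test and keeps the bit lengths polynomial.

\section{Fixed Dimension}\label{sec:fixed}
When $d$ is constant, we can afford a net of all directions, and the number of tests drops to $O(\log\frac1\eps)$.

\begin{theorem}\label{thm:fixed}
For every fixed $d\ge2$, a point $p$ and a number $b$ as in Theorem~\ref{thm:ptas} can be computed deterministically in time $O(n\,\eps^{-d}\log^2\frac1\eps)$.
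\end{theorem}
\begin{proof}
Let $D$ be a set of $O(\delta^{-(d-1)})$ unit vectors such that every unit vector is within distance $\delta/4$ of $D$. In the proof of Lemma~\ref{lem:test}, replace the enumeration by the evaluation of $g$ on $T\times D$. The function $g(t,\cdot)$ is $1$-Lipschitz. So if $\Delta(p)>\delta$, we find a value of at least $\gamma_0-\delta/4>0$, whose square is at least $\Delta(p)-\delta$. Using linear-time selection, this is a $\delta$-test with running time $O(n\,\delta^{-d}\log\frac1\delta)$.

Let the $j$-th coordinate of $p_0$ be the $m$-th smallest $j$-th coordinate of a voter. For every $o$, the interval $[o_j-R(o),o_j+R(o)]$ contains the $j$-th coordinates of a majority, and therefore that of $p_0$. Consequently $R(p_0)\le KR(o)$, where $K=1+\sqrt d$. As before, we may assume $R(p_0)>0$. With $r=R(p_0)/K$, we have $R\ge r$ everywhere and $\|p_0-p^*\|\le2Kr$.

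Let $B^*$ be the ball of radius $\eps r/2$ around $p^*$. Run the ellipsoid method, starting from the ball of radius $3Kr$ around $p_0$, which contains $B^*$. In each round, perform an $\frac\eps8$-test at the center $p$ of the current ellipsoid, and stop if $b=1$. Otherwise keep the half $\{x\mid\ip{x-p}{e}\ge0\}$ and enclose it in a new ellipsoid. This multiplies the volume by at most $\exp(-\frac1{2(d+1)})$; see~\cite{GLS88}.

By Claim~\ref{clm:progress}, an unsuccessful test discards no point of $B^*$. The initial ratio of volumes is $(6K/\eps)^d$, so one of the first $O(\log\frac1\eps)$ tests is successful. Return the tested point with the largest $b$, together with $b$.
\end{proof}

\section{Lower Bounds}\label{sec:hard}
We now show that the exponent in Theorem~\ref{thm:ptas} has the right order. We rely on the following theorem of Chen, Huang, Kanj, and Xia~\cite{CHKX06}. Under ETH, no algorithm decides whether an $N$-vertex graph has an independent set of size $k$ in time $f(k)N^{o(k)}$, for any computable $f$.

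\begin{theorem}\label{thm:hard}
Assume ETH, and let $f$ be a computable function. Given $\eps$ and $n$ voters $V$ in $\mathbb Z^d$, neither of the following tasks can be solved in time $f(1/\eps)\cdot(nd)^{o(1/\eps)}$ times a polynomial in the input length.
\begin{enumerate}
\item Distinguish between $\beta(V)=1$ and $\beta(V)\le1-\eps$.
\item Output a point $p$ with $\beta(p,V)\ge(1-\eps)\beta(V)$.
\end{enumerate}
\end{theorem}

The second statement needs its own argument, because we cannot efficiently evaluate the point that the algorithm returns.

Both reductions use one construction, with integer parameters $M\ge1$ and $L\ge0$. Let $G=(U,E)$ have $N$ vertices, and let $2\le k\le N$. Put
\[
m=(|E|+2)NM+kM,\qquad F=m-1-(N-k)M .
\]
Take an orthonormal basis consisting of $e_0$, $e_*$, a vector $e_a$ for each $a\in U$, and vectors $y_1,\dots,y_F$. The voters are:
\begin{itemize}
\item $M$ copies of each \emph{vertex point} $\ell_a=3e_a-2e_0$, for $a\in U$;
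\item $NM$ copies of each \emph{constraint point}, namely $h_{ab}=-\ell_a-\ell_b$ for $ab\in E$, and $h_\pm=e_0\pm e_*$;
\item the $F$ \emph{padding voters} $Ly_1,\dots,Ly_F$.
\end{itemize}
There are $2m-1$ voters, so $m$ is indeed the size of a majority. We record three properties that hold for all $M$ and $L$.

\begin{claim}\label{clm:sound}
Suppose that $q$ $\beta$-wins at least $m$ voters from the origin, and that fewer than $M$ of them are padding voters. Then $G$ has an independent set of size $k$.
\end{claim}
\begin{proof}
More than $m-M$ of the voters won are at vertex or constraint points. Missing one constraint point would leave at most $m-kM$ such voters. Winning at most $k-1$ vertex points would leave at most $m-M$. So $q$ wins all constraint points and at least $k$ vertex points. Each point $v$ that it wins has $\ip vq>0$. Since $\ell_a+\ell_b+h_{ab}=0$, no two of these vertices are adjacent.
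\end{proof}

For $I\subseteq U$, let $x_I=e_0+\sum_{a\in I}e_a$.

\begin{claim}\label{clm:complete}
Let $I$ be an independent set of size $k$. If $\|p\|<\frac14$ and $\ip{p}{x_I}\le\frac12$, then $\Delta(p)\ge\frac1{240k}$.
\end{claim}
\begin{proof}
The product $\ip{\ell_a}{x_I}$ equals $1$ for $a\in I$, and $-2$ otherwise. Hence $\ip v{x_I}\ge1$ for the $m$ voters $v$ located at the constraint points and at the vertex points of $I$. Let $q=p+\frac{x_I}{2(k+1)}$. Since $\|x_I\|^2=k+1$, each of these voters has
\[
\|v-q\|^2\le\|v-p\|^2-\frac1{4(k+1)} .
\]
Also $\|v-p\|^2\le(\sqrt{34}+\frac14)^2<40$. Therefore $\Delta(p)\ge\frac1{160(k+1)}\ge\frac1{240k}$.
\end{proof}

\begin{claim}\label{clm:direction}
For every $p\ne0$, there are $h\in\{h_+,h_-\}$ and a unit vector $w$ with $\ip wh\le0$ and $\ip wp\ge\|p\|/\sqrt2$.
\end{claim}
\begin{proof}
As $h_+$ and $h_-$ are orthogonal, one of them, $h$, has $\ip{p}{h/\|h\|}\le\|p\|/\sqrt2$. If $\ip ph\le0$, take $w=p/\|p\|$. Otherwise take the direction of the projection of $p$ onto $h^\perp$.
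\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(1)]
Take $M=1$ and $L=0$, so that all padding voters are at the origin. No rival wins them from the origin. If $G$ has no independent set of size $k$, Claim~\ref{clm:sound} therefore gives $\beta(V)=1$.

Suppose that $I$ is an independent set of size $k$. We show that every $p$ has $\Delta(p)\ge\frac1{240k}$.
\begin{itemize}
\item If $\|p\|<\frac1{2k}$, then $\|p\|<\frac14$ and $\ip p{x_I}\le\frac{\sqrt{k+1}}{2k}\le\frac12$, so Claim~\ref{clm:complete} applies.
\item If $\|p\|\ge\frac1{2k}$, take $h,w$ from Claim~\ref{clm:direction}, and let $o=h/2-2w$. Then $\|o\|^2<8$ and $\|o-h\|^2-\|o\|^2=4\ip wh\le0$. The points $0$ and $h$ carry $F+N\ge m$ voters, so $R(o)\le\|o\|$. On the other hand,
\[
\|o-p\|^2\ge\|o\|^2-\ip hp+4\ip wp\ge\|o\|^2+\|p\| .
\]
By Corollary~\ref{cor:ball}, $\Delta(p)\ge\frac{\|p\|}{8+\|p\|}\ge\frac1{16k+1}$.
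\end{itemize}
Thus $\beta(V)\le1-\eps$ for $\eps=\frac1{480k}$. Since $n,d=O(N^3)$, an algorithm for the first task would solve Independent Set in time $f'(k)N^{o(k)}$, for a computable $f'$.
\end{proof}

For the second task we move the padding voters far away. This makes a small displacement from the origin almost free, and so forces a near-optimal point that stays close to the origin to lean towards every independent set of size $k$.

\begin{lemma}\label{lem:far}
Let $L=\lceil\sqrt{1000k}\,\rceil$ and $M=(24L)^2$.
\begin{enumerate}
\item[(a)] If $G$ has no independent set of size $k$, then $\Delta(0)\le\frac1{576L^2}$.
\item[(b)] For every $G$, we have $\Delta(h_+)\le\frac3{L^2}$.
\item[(c)] For every $G$, if $\|p\|\ge\frac14$ then $\Delta(p)\ge\frac1{74L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(2)]
Use the parameters of Lemma~\ref{lem:far}, and run the assumed algorithm with $\eps=\frac1{200L^2}=\Theta(\frac1k)$. Its output $p$ satisfies
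\begin{equation}\label{eq:output}
\Delta(p)\le\Delta(p')+\frac1{100L^2}\qquad\text{for every point }p' .
\end{equation}
If $\|p\|\ge\frac14$, then $G$ has an independent set of size $k$. This follows from (a), (c) and \eqref{eq:output}, because $\frac1{576}+\frac1{100}<\frac1{74}$.

Now suppose that $\|p\|<\frac14$. The set $A=\{a\in U\mid\ip p{e_a}>\frac1{4k}\}$ has fewer than $k^2$ elements. By (b) and \eqref{eq:output}, $\Delta(p)<\frac4{L^2}<\frac1{240k}$. So Claim~\ref{clm:complete} implies that every independent set $I$ of size $k$ has $\ip p{x_I}>\frac12$. As $\ip p{e_0}<\frac14$, we get $\sum_{a\in I}\ip p{e_a}>\frac14$, and hence $I$ meets $A$.

We may therefore branch. For each $a\in A$, delete $a$ and its neighbors, and look recursively for an independent set of size $k-1$. Instances with $k=1$ or $N<k$ are answered directly. The original value of $\eps$ is small enough for all recursive calls. There are at most $k^{2k}$ calls, each with $n,d=O(kN^3)$. The total time is $f'(k)N^{o(k)}$, contradicting ETH.
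\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
(a) Let $\beta^2=1-1/M$. If $q$ $\beta$-wins $Ly_j$ from the origin, then
\[
2L\ip q{y_j}>\|q\|^2+L^2/M\ge2L\|q\|/\sqrt M .
\]
Fewer than $M$ indices $j$ can have $\ip q{y_j}>\|q\|/\sqrt M$. By Claim~\ref{clm:sound}, the origin is a $\beta$-plurality point.

(b) No rival wins a copy of $h_+$ from $h_+$. The other vertex and constraint points carry $m-kM$ voters, so a rival $q$ that wins a majority wins some $J\ge M$ padding voters. Their mean squared distance to $q$ is at least their mean squared distance to their centroid, which is $L^2(1-1/J)$. Each of them is at squared distance $L^2+2$ from $h_+$. Hence
\[
\beta(h_+,V)^2\ge\Big(1-\frac1M\Big)\frac{L^2}{L^2+2}\ge1-\frac3{L^2}.
\]

(c) Take $h,w$ from Claim~\ref{clm:direction}, so that $\ip wp>\frac16$. Let $\lambda=12L^2$ and $o=-\lambda w$. Then $\|o-h\|^2\le\lambda^2+2$. All but at most $M$ indices $j$ have $\ip w{y_j}\le1/\sqrt M$, and for these
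\[
\|o-Ly_j\|^2\le\lambda^2+L^2+2\lambda L/\sqrt M=\lambda^2+2L^2 .
\]
Together with the copies of $h$, this accounts for at least $F-M+NM=m-1+(k-1)M\ge m$ voters. Thus $R(o)^2\le\lambda^2+2L^2$, while $\|o-p\|^2\ge(\lambda+\frac16)^2\ge\lambda^2+4L^2$. By Corollary~\ref{cor:ball},
\[
\Delta(p)\ge\frac{2L^2}{\lambda^2+4L^2}=\frac1{72L^2+2}\ge\frac1{74L^2}.\qedhere
\]
\end{proof}

\section{Conclusion}
The most stable decision of a Euclidean electorate can be approximated to any fixed accuracy in polynomial time, whatever the number of issues. Under ETH the best possible exponent is $\Theta(1/\eps)$, and for a fixed number of issues linear time suffices.

We have not determined the worst-case value of $\beta(V)$, which Filtser and Filtser~\cite{FF21} conjecture to be $\sqrt3/2$ for all $d\ge2$. Since our guarantees are relative to $\beta(V)$, our algorithms attain that worst-case value up to a factor $1-\eps$, whatever it is.

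Two algorithmic questions remain. The first is whether a polynomial-time approximation scheme exists for $\ell_1$ in unbounded dimension, where Claim~\ref{clm:ball} is not available. The second is to find the right exponent when $k$ decisions are chosen, as in proportionally fair clustering, where the optimization is no longer convex.

\appendix
\section{Proof of Claim~\ref{clm:ball}}\label{app:ball}
Translate so that $p=0$, and thus $q=(1-\beta^2)o$. The claim follows from the identity
\[
\|q-x\|^2-\beta^2\|x\|^2=(1-\beta^2)\big(\|x\|^2-2\ip xo+(1-\beta^2)\|o\|^2\big)=(1-\beta^2)\big(\|x-o\|^2-\beta^2\|o\|^2\big).
\]

\section{Proof of Claim~\ref{clm:sparse}}\label{app:sparse}
Let $x^*$ be the point of $\operatorname{conv}Z$ nearest to the origin. Start with $C$ equal to any one point of $Z$. Given $C$, let $x$ be the point of $\operatorname{conv}C$ nearest to the origin, and let $z\in Z$ minimize $\ip zx$. Put
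\[
\sigma=\|x\|^2-\ip zx\le2,\qquad H=\|x\|^2-\|x^*\|^2\in[0,1].
\]
If $\sigma\le\eta$, stop. Otherwise add $z$ to $C$ and repeat.

After an addition, the convex hull contains $x+\frac\sigma4(z-x)$. Since $\|z-x\|\le2$, the squared norm of this point is at most $\|x\|^2-\sigma^2/4$. Moreover,
\[
\ip zx\le\ip{x^*}{x}\le\tfrac12\big(\|x\|^2+\|x^*\|^2\big),
\]
so $\sigma\ge H/2$. Each addition therefore decreases $H$ by at least $\max\{H^2/16,\ \eta^2/4\}$.

By the first bound, $1/H$ grows by at least $\frac1{16}$ per addition while $H>0$. Hence $H\le2\eta$ after $\lceil8/\eta\rceil$ additions. By the second bound, at most $8/\eta$ more can follow. So the process stops with $|C|\le16/\eta+2$.

At that point $\|x\|\ge\ip xu\ge\gamma$, and every $z\in Z$ satisfies
\[
\ip z{x/\|x\|}\ge\|x\|-\eta/\|x\|\ge\gamma-\eta/\gamma .
\]
Finally, replace $C$ by a minimal subset whose convex hull contains $x$. This subset is affinely independent, and $x$ lies in the relative interior of its convex hull. Thus $x$ is a local, and hence the global, minimizer of the norm on its affine hull. \qed

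\end{document}
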